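\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ck}{\mathcal C_\kappa}
\newcommand{\Cper}{\mathcal C^{\mathrm{per}}_q}
\newcommand{\Vs}{\mathsf V^*}
\newcommand{\Ns}{\mathsf N^*}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Temperature and Size Thresholds for Estimating a Transition Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
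We determine how temperature and system size control the cost of locating a zero-temperature first-order transition from copies of finite equilibrium states. The model is that of Cai and Li: an unknown translation-invariant nearest-neighbour interaction between three-level spins on the cubic lattice, probed at adaptively chosen fields and sizes. For error $\eps$, they separated two size caps exponentially at inverse temperature $512/\eps$. They left open the range $1\ll\beta\ll1/\eps$, zero surface field and periodic boundaries.

We show that the cost stays exponential with no size cap at all when $\beta$ is lowered by a constant factor. If $\beta\le1/(5\eps)$, or if side lengths are at most $1/(8\eps)$, the minimax total spin count is $e^{\Theta(\beta)}(\beta\eps)^{-2}$. If $\beta\ge16/\eps$ and side length $\lceil384/\eps\rceil$ is allowed, it is $\Theta(\eps^{-3})$. With that cap the minimax expected number of copies at confidence $9/10$ is $\frac9{10}\log_2(1/\eps)+O(1)$, improving $O(\log^2(1/\eps))$. These results hold on the original class and with zero surface field. On tori, both thresholds remain of order $1/\eps$ for every sufficiently large fixed local dimension.

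The lower bound uses a crystal whose small energy advantage is outweighed by the entropy of a paramagnet at every field and size. The upper bound uses an Agmon-type estimate, which lets one copy decide each step of a bisection. For tori we construct a set of tiles that tiles the plane but needs $\Omega(L)$ defects on every $L\times L$ torus.
\end{abstract}

\section{Introduction}

We study how cold and how large a many-body system must be for its equilibrium states to reveal a zero-temperature transition point. The transition is defined in the limit of infinite size and zero temperature, and an observed state approximates both limits. Cai and Li~\cite{CL} proved that too small a system can make the estimation exponentially costly. We ask whether too warm a system has the same effect when its size is unrestricted, and how many copies are needed once both obstacles are removed.

\subsection{The learning problem}

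An unknown bounded nearest-neighbour interaction acts on three-level spins in a cube of side $L$. A field $\phi$ couples to a known on-site projector. In the infinite ground state, the density of this projector is at most $1/4$ below a point $\theta$ and at least $3/4$ above it. The learner repeatedly picks $\phi$ and $L$ and receives a fresh Gibbs state at a known inverse temperature $\beta$. It may process these states jointly, and it must output $\theta$ to within $\eps$ with probability $9/10$.

Write $\Ns_\beta(\eps;R)$ and $\Vs_\beta(\eps;R)$ for the minimax expected numbers of copies and of spins when $L\le R$. The main theorem of~\cite{CL} states that, for an absolute constant $c$,
\begin{equation}\label{eq:old}
 \Ns_{512/\eps}\bigl(\eps;\lfloor1/(16\eps)\rfloor\bigr)\ge\tfrac45e^{52/\eps},
 \qquad
 \Ns_{512/\eps}\bigl(\eps;\lceil c/\eps\rceil\bigr)=O\bigl(\log^2(1/\eps)\bigr).
\end{equation}
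That paper also finds the spin count $\Theta_\beta(\eps^{-2})$ at fixed $\beta$ and $\Theta(\eps^{-3})$ for $\beta\ge512/\eps$. It closes with two problems: the spin count for $1\ll\beta\ll1/\eps$, and the size--sample tradeoff with zero surface field or periodic boundaries.

\subsection{Results and their significance}

Our main result, Theorem~\ref{thm:main}, treats temperature and size together. For $\eps\le1/64$ and $R\ge2$,
\begin{equation}\label{eq:intro}
 \Vs_\beta(\eps;R)=
 \begin{cases}
 e^{\Theta(\beta)}\,\Theta\bigl((\beta\eps)^{-2}\bigr),
   &\beta\le1/(5\eps)\ \text{ or }\ R\le1/(8\eps),\\[2pt]
 \Theta(\eps^{-3}),
   &\beta\ge16/\eps\ \text{ and }\ R\ge\lceil384/\eps\rceil.
 \end{cases}
\end{equation}
The first line includes $R=\infty$ and answers the first problem. The cost is far from monotone in $\beta$. It is of order $\eps^{-2}$ at constant $\beta$, rises to $e^{\Theta(1/\eps)}$ at $\beta=1/(5\eps)$, and falls to order $\eps^{-3}$ at $\beta=16/\eps$. Equivalently, for large $\beta$ the best achievable error stays at order $1/\beta$ while the spin budget grows from $\beta^3$ to $e^{\Theta(\beta)}$ (Corollary~\ref{cor:budget}).

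Both halves of \eqref{eq:old} also improve:
\begin{equation}\label{eq:new}
 \Ns_{512/\eps}\bigl(\eps;\lfloor1/(8\eps)\rfloor\bigr)\ge e^{100/\eps},
 \qquad
 \Bigl|\Ns_{512/\eps}\bigl(\eps;\lceil384/\eps\rceil\bigr)-\tfrac9{10}\log_2\tfrac1\eps\Bigr|\le5 .
\end{equation}
The copy complexity is thus determined up to an additive constant. The learner makes only single-site measurements, runs in polynomial time and allows noncommuting interactions.

All these statements remain true without a surface field. For periodic boundaries, Theorem~\ref{thm:periodic} gives both thresholds at order $1/\eps$, provided the local dimension is a large enough constant. We do not settle the periodic problem with three levels.

\subsection{Technical overview}

\paragraph{Entropy.}
The idea is simplest with four levels. Let two levels form a paramagnet, and let a third level $C$ have energy lower by $r$, subject to a unit cost for each run of $C$ sites along a fixed axis. The ground state uses $C$, so $\theta$ moves by $r$. A run of length $\ell$ gives up the entropy of the paramagnet and has weight at most $e^{-\beta}(e^{\beta r}/2)^\ell$. When $\beta r<\log2$, long runs are rarer than short ones, and a larger system does not help.

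With three levels, the paramagnet must use the two levels $A,B$ that the field distinguishes, and its entropy vanishes far from the transition. We therefore make each $C$ site demand specified labels on four neighbours. The resulting crystal has order parameter $3/4$, and its entropic penalty persists at every field (Section~\ref{sec:construction}).

\paragraph{Thermal information.}
The information in a query is governed by the variance of the number of $C$ sites. We bound this variance by $O(L^3e^{-\Omega(\beta)})$ using two replicas. The argument combines an exchange of connected components, as in disagreement percolation~\cite{vdB}, with the tree estimate of Koteck\'y and Preiss~\cite{KP}. One inequality covers both the temperature and the size restriction (Section~\ref{sec:information}).

\paragraph{Comparisons from one copy.}
The learner of~\cite{CL} compares a mean with a threshold and repeats each query. We show that the order parameter of a single copy is on the correct side, except with exponentially small probability. Following Agmon~\cite{Agmon}, we multiply each low-energy eigenvector by an exponential weight and bound the resulting change in energy. No spectral gap or decay of correlations is assumed (Section~\ref{sec:one-copy}).

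\paragraph{Periodic boundaries.}
A run can close around a torus at no cost, so a different hidden phase is needed. We use tiles that multiply row averages by an algebraic number, following Kari~\cite{Kari96,Kari07}. A torus with few defects would have many distinct row sums, each with a short description. Baker's theorem~\cite{Baker} and a count of descriptions rule this out (Section~\ref{sec:periodic}).

\subsection{Related work}

The closest work is that of Cai and Li~\cite{CL}. We take from it the model, the surface-energy estimate, the search with overlapping intervals and the learner that uses cubes of side at most two. Its lower bounds that grow exponentially in $\beta$ all require a size cap. Boundary-induced shifts of first-order transitions are analysed by Borgs and Koteck\'y~\cite{BK}, and size-driven changes of ground state by Bausch et al.~\cite{Bausch}. Liu, Preskill and Huang~\cite{LPH} map phase diagrams from a classical description of the Hamiltonian, which our learner does not have.

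Haah, Kothari and Tang~\cite{HKT} prove an $e^{\Omega(\beta)}(\beta\eps)^{-2}$ lower bound for learning the coefficients of a Hamiltonian. Farajollahpour~\cite{Fara} gives instance-dependent bounds of this kind for a fixed finite system. Here the target is one number in the thermodynamic limit, and the bound must hold for all fields and volumes. The selection of low-temperature phases by entropy is a classical phenomenon; see Bricmont and Slawny~\cite{BS}. Xu, Yeung, Zhou and Saad~\cite{XYZS} describe low-energy states that are invisible to annealing in a graph optimization problem.

Concentration of extensive observables is known for gapped ground states~\cite{KAAV} and for states with exponentially decaying correlations~\cite{Anshu}. Our estimate is one-sided and uses the phase promise in place of those hypotheses. The factor $9/10$ in \eqref{eq:new} is the success probability, which multiplies the expected cost of noisy binary search in the same way~\cite{GX}. Durand, Romashchenko and Shen~\cite{DRS} construct tile sets that stay aperiodic under sparse random errors. We need a worst-case defect count on each finite torus.

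\section{The Estimation Problem}

We recall the setting of~\cite[Section~2]{CL} and list the results that we import.

\subsection{Interactions and model classes}

Put $\Lambda_L=\{1,\dots,L\}^3$ and $n=L^3$. Each site carries $\mathbb C^q$ and a known diagonal projector $P$, and $M=\sum_xP_x$. An instance $u$ consists of a one-site term $h_0$ and two-site terms $h_1,h_2,h_3$, all Hermitian with algebraic entries and norm at most one. With $e_i$ the coordinate vectors and $B_L$ a known boundary operator,
\begin{equation}
 H_{u,L}(\phi)=\sum_x(h_0)_x+\sum_{i=1}^3\sum_{x,\,x+e_i\in\Lambda_L}(h_i)_{x,x+e_i}-\phi M+B_L .
\end{equation}
Let $m_{u,L}(\phi)$ be the expectation of $M/n$ in the normalized ground-space projector. The \emph{phase promise} asks for a point $\theta_u\in[1/4,3/4]$ such that $\lim_Lm_{u,L}(\phi)$ exists for each $\phi\in[0,1]\setminus\{\theta_u\}$. This limit must be at most $1/4$ for $\phi<\theta_u$ and at least $3/4$ for $\phi>\theta_u$.

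\begin{definition}[The model classes]
For rational $\kappa\in[0,1/8]$, the class $\Ck$ has levels $A,B,C$, projector $P=\diag(0,1,1)$ and boundary
\[
 B_L=\kappa\sum_xn_{\rm ext}(x)\proj C_x,
\]
where $n_{\rm ext}(x)$ is the number of neighbours of $x$ outside $\Lambda_L$. The class $\Cper$ has $q$ levels, $P=I-\proj A$ and $B_L=0$, with $L\ge2$ and coordinates read modulo $L$. Each class contains all instances that satisfy the phase promise.
\end{definition}

The class $\mathcal C_*$ of~\cite{CL} is $\mathcal C_{1/16}$. Zero surface field is the case $\kappa=0$.

\subsection{Access to Gibbs and ground states}

A query names a dyadic $\phi\in[0,1]$ and a side length $L$. The answer is an independent copy of the Gibbs state of $H_{u,L}(\phi)$ at a fixed known rational $\beta>0$. For $\beta=\infty$ it is the normalized ground-space projector. The learner chooses queries adaptively, keeps quantum memory, and stops almost surely.

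An \emph{$(\eps,\delta)$ learner} is within $\eps$ of $\theta_u$ with probability at least $1-\delta$ on every instance of the class. It has \emph{cap} $R$ if all its queries satisfy $L\le R$. Let $N$ be its number of copies and $V=\sum_{t\le N}L_t^3$ its number of spins. We write $\Ns_\beta(\eps;R)$ and $\Vs_\beta(\eps;R)$ for the infima of $\sup_u\E_uN$ and $\sup_u\E_uV$ over $(\eps,1/10)$ learners with cap $R$. Throughout, $\eps\le1/64$ is positive and rational, $R\in\{2,3,\dots,\infty\}$ and $1/\infty=0$.

\subsection{Three known facts}

First, there is a concave limiting energy density $e_u$, and
\begin{equation}\label{eq:surface}
 \bigl|\lambda_{\min}(H_{u,L}(\phi))-n\,e_u(\phi)\bigr|\le6L^2 .
\end{equation}
Indeed, \cite[Appendix~B.1]{CL} proves the bound $(3+J_b)L^2$ for any boundary operator of norm at most $J_bL^2$. We have $J_b=6\kappa$ for $\Ck$. On the torus, the $3L^2$ wrapping edges form a boundary operator with $J_b=3$.

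Second, $-m_{u,L}(\phi)$ is a supergradient of the finite energy density. Hence $m_{u,L}(\phi)\to-e_u'(\phi)$ wherever the derivative exists. Integrating the promise gives~\cite[Appendix~B.2]{CL}
\begin{equation}\label{eq:secants}
 e_u(\theta_u)\ge
 \begin{cases}
 e_u(\phi)-\frac14(\theta_u-\phi),&\phi\le\theta_u,\\
 e_u(\phi)+\frac34(\phi-\theta_u),&\phi\ge\theta_u.
 \end{cases}
\end{equation}

Third, for finite $\beta$ there is an $(\eps,1/10)$ learner on $\Ck$ with cap $2$ and
\begin{equation}\label{eq:tomography}
 V\le c\,e^{c\beta}(\beta\eps)^{-2},
\end{equation}
where $c$ is absolute. This is \cite[Theorem~6.3]{CL}, which holds for any known boundary, with the temperature dependence computed at the end of Section~7.2 there. The constants depend on the boundary only through $J_b\le3/4$.

\section{Temperature, Size and Sample Complexity}

The theorems in this section are assembled from the bounds of Sections~\ref{sec:construction}--\ref{sec:one-copy}. Put
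\begin{equation}\label{eq:chi}
 \chi=\begin{cases}1,&\beta\le1/(5\eps),\\7/32,&\text{otherwise}.\end{cases}
\end{equation}

\begin{theorem}[Temperature and size thresholds]\label{thm:main}
There are absolute constants $c_1,c_2>0$ with the following properties on every class $\Ck$.
\begin{enumerate}
\item If $\beta<\infty$ and
\begin{equation}\label{eq:hard}
 \eps\le\frac1{5\beta}+\frac1{8R},
\end{equation}
then
\[
 c_1\frac{e^{\chi\beta}}{(\beta\eps)^2}\le\Vs_\beta(\eps;R)\le c_2\frac{e^{c_2\beta}}{(\beta\eps)^2}.
\]
\item If $16/\eps\le\beta\le\infty$ and $R\ge\lceil384/\eps\rceil$, then $c_1\eps^{-3}\le\Vs_\beta(\eps;R)\le c_2\eps^{-3}$.
\item If, in addition to the hypotheses of part~2, $R\le e^{\beta/4}$, then
\[
 \tfrac9{10}\log_2\tfrac1\eps-5\le\Ns_\beta(\eps;R)\le\tfrac9{10}\log_2\tfrac1\eps+1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part~1 is Theorem~\ref{thm:lower} together with \eqref{eq:tomography}. The upper bound in part~2 is Theorem~\ref{thm:upper}, since $14\log3<16$.

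For the lower bound in part~2, take an $(\eps,1/10)$ learner with $\sup_u\E_uV\le v$, where $v\ge1$. Make it output $1/2$ whenever its next query would bring $V$ above $10v$. By Markov's inequality the result is an $(\eps,1/5)$ learner with cap $\lfloor(10v)^{1/3}\rfloor$ and no larger cost. Theorem~\ref{thm:lower} therefore gives, for every $\beta$,
\begin{equation}\label{eq:dichotomy}
 \eps>\frac1{5\beta}+\frac1{8(10v)^{1/3}}
 \qquad\text{or}\qquad
 \beta<\infty\ \text{ and }\ v\ge c\,\frac{e^{7\beta/32}}{(\beta\eps)^2}.
\end{equation}
For $\beta\ge16/\eps$, each alternative implies $v=\Omega(\eps^{-3})$.

The lower bound in part~3 is Theorem~\ref{thm:copies}. For the upper bound, let $K=\lceil\log_2(1/\eps)\rceil$ and $\delta=1/(20K)$. With probability $0.9/(1-\delta)$, run the $K$-copy $(\eps,\delta)$ learner of Theorem~\ref{thm:upper}; otherwise output $1/2$. The success probability is at least $0.9$, and $\E N\le0.9(1+2\delta)K=0.9K+0.09$.
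\end{proof}

Since $N\le V\le R^3N$, part~1 also bounds the number of copies. At $\beta=512/\eps$ and $R=\lfloor1/(8\eps)\rfloor$, the explicit constant in Theorem~\ref{thm:lower} gives
\[
 \Ns_\beta(\eps;R)\ge10^{-6}\,512^{-2}(8\eps)^3e^{112/\eps}\ge e^{100/\eps}.
\]
With part~3, this proves \eqref{eq:new}. At the fixed cap $\lceil384/\eps\rceil$ we obtain a second separation: the copy complexity is $e^{\Theta(1/\eps)}$ at $\beta=1/(5\eps)$ and logarithmic at $\beta=16/\eps$.

Fixing the budget in place of the error gives a statement that covers every $\beta\ge1$. Let $\eps^*_\beta(v)$ be the infimum of the errors attained with probability $9/10$ by learners with no cap and $\sup_u\E_uV\le v$.

\begin{corollary}[Minimax error]\label{cor:budget}
There are absolute constants $c_3,c_4>0$ such that, on $\Ck$, for all finite $\beta\ge1$ and all $v\ge1$,
\[
 c_3\min\Bigl\{v^{-1/3}+\frac1\beta,\ \frac{e^{\beta/10}}{\sqrt v}\Bigr\}
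 \le\eps^*_\beta(v)\le
 c_4\min\Bigl\{v^{-1/3}+\frac1\beta,\ \frac{e^{c_4\beta}}{\sqrt v}\Bigr\}.
\]
\end{corollary}

\begin{proof}
The minimum on the left is at most $2$, so it suffices to consider errors $\eps\le1/64$. Then \eqref{eq:dichotomy} and $e^{7\beta/32}\beta^{-2}=\Omega(e^{\beta/5})$ give the lower bound. For the upper bound, use the better of Theorem~\ref{thm:upper} and \eqref{eq:tomography}. If the resulting error would exceed $1/64$, output $1/2$, which has error at most $1/4$.
\end{proof}

\section{A Crystal Hidden by Entropy}\label{sec:construction}

We define a diagonal family in $\Ck$ and compute its transition point. In a configuration $s\in\{A,B,C\}^{\Lambda_L}$, each site $x$ with $s_x=C$ makes four \emph{demands}:
\begin{equation}\label{eq:demands}
 s_{x+e_2}=A,\qquad s_{x-e_2}=B,\qquad s_{x+e_3}=B,\qquad s_{x-e_3}=B .
\end{equation}
A demand on a site outside the cube is unmet. Let $U$ count the unmet demands, and let $T$ count the maximal runs of $C$ sites in direction $e_1$. Write $N_A,N_B,N_C$ for the numbers of sites with each label, so that $M=N_B+N_C$. With $f=\phi-1/2$ and $0\le r\le1/8$, the energy is
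\begin{equation}\label{eq:energy}
 E_r(s)=-fM-rN_C+T+U/8 .
\end{equation}

\subsection{The local terms}

Put $\Pi=\proj C$ and $W=\kappa(\Pi\otimes I+I\otimes\Pi)$, and take
\begin{equation}\label{eq:terms}
 \begin{aligned}
 h_0&=\diag\bigl(-1,\,-\tfrac12,\,1-r-6\kappa\bigr),&
 h_2&=W-\tfrac18\bigl(\proj{CA}+\proj{BC}\bigr),\\
 h_1&=W-\proj{CC},&
 h_3&=W-\tfrac18\bigl(\proj{CB}+\proj{BC}\bigr).
 \end{aligned}
\end{equation}
These terms have norm at most one. A $C$ site receives $\kappa$ from each internal edge through $W$, and $\kappa$ from each exterior edge through $B_L$. The total $6\kappa$ cancels the matching part of $h_0$.

Next, $T$ equals $N_C$ minus the number of $CC$ edges in direction $e_1$, and $U$ equals $4N_C$ minus the number of met demands. The Hamiltonian defined by \eqref{eq:terms} is therefore $E_r-n$. In particular, its states do not depend on $\kappa$.

\subsection{The transition point}

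\begin{lemma}[Ground states]\label{lem:ground}
For rational $r\in[0,1/8]$, the instance \eqref{eq:terms} belongs to $\Ck$ and has transition point $\theta_r=1/2-r/3$. If $rL<1$, its ground space at every field is the same as for $r=0$.
\end{lemma}

\begin{proof}
Call a $C$ site \emph{good} if its four demands are met, and let $N_g$ count good sites. Then $N_C\le N_g+U$.

The map $x\mapsto x+e_2$ sends good sites injectively to $A$ sites, so $N_g\le n-M$. The maps $x\mapsto x-e_2$ and $x\mapsto x+e_3$ send them injectively to $B$ sites, and these two images are disjoint. Indeed, if $x-e_2=y+e_3$, then $y+e_2=x-e_3$, and this site would be $A$ by the demand of $y$ and $B$ by the demand of $x$. Thus $N_B\ge2N_g$ and $M\ge3N_g$. Since $r\le1/8$,
\begin{equation}\label{eq:energy-lower}
 E_r(s)\ge-fM-r\min\{M/3,\,n-M\}+T .
\end{equation}
The first two terms form a piecewise linear function of $M\in[0,n]$. Its minimum is at $0$, $3n/4$ or $n$, and equals $n$ times
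\begin{equation}\label{eq:density}
 \min\{0,\,-(3f+r)/4,\,-f\}.
\end{equation}

The constant configurations $A$ and $B$ attain the first and third values. For the second, label $x$ by $C,A,B,B$ when $x_2+2x_3\equiv0,1,2,3\pmod4$, respectively. Every demand on a site inside the cube is met. Hence $T$ and $U$ are $O(L^2)$, while $N_C=n/4+O(L^2)$ and $M=3n/4+O(L^2)$. So \eqref{eq:density} is the limiting energy density, up to an additive constant.

Differentiating, the limiting order parameter is $0$ for $f<-r/3$, equals $3/4$ for $-r/3<f<r$, and equals $1$ for $f>r$. The promise also requires a limit at $f=r>0$. There \eqref{eq:energy-lower} gives $E_r\ge-rn+T$, while the constant configuration $B$ has energy $-rn$. No ground configuration contains $C$, so constant $B$ is the only one, and $m_{u,L}=1$ for all $L$. This proves the promise with $\theta_r=1/2-r/3$.

Finally, $N_C\le LT$. If $rL<1$ and $N_C>0$, replacing every $C$ by $B$ changes the energy by $rN_C-T-U/8<0$. Ground configurations therefore contain no $C$, and on such configurations the energy does not involve $r$.
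\end{proof}

The second jump, from $3/4$ to $1$, stays inside the range that the promise allows above $\theta_r$. Section~\ref{sec:information} ends with a four-level variant that has only one jump.

\section{Information Bounds for Gibbs States}\label{sec:information}

We reduce the cost of estimation to a variance, bound the variance of a dilute random set, and apply both steps to the crystal.

\subsection{From variance to cost}

The following lemma is the stopped likelihood argument of Kaufmann, Capp\'e and Garivier~\cite[Lemma~1]{KCG}, in the form used in~\cite[Section~7]{CL}.

\begin{lemma}[Cost from variance]\label{lem:cost}
Let $\beta<\infty$, and let $H_{r,L}(\phi)=H_{0,L}(\phi)-rG_L$ be diagonal Hamiltonians for $0\le r\le r_1$. Assume that $r=0$ and $r=r_1$ are instances of the class with transition points more than $2\eps$ apart. Suppose that $\Var(G_L)\le\nu L^3$ in the Gibbs state, for all these $r$, all fields and all $L\le R$. For $\delta\le1/4$, every $(\eps,\delta)$ learner with cap $R$ satisfies
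\[
 \E_0V\ge\frac{\log(1/\delta)}{2\beta^2r_1^2\nu}.
\]
\end{lemma}

\begin{proof}
Fix a query and let $F(r)$ be its log-partition function, so that $F''(r)=\beta^2\Var(G_L)$. The relative entropy of the answer at $0$ with respect to the answer at $r_1$ is
\[
 F(r_1)-F(0)-r_1F'(0)\le\tfrac12\beta^2r_1^2\nu L^3 .
\]
A diagonal state can be prepared from a sampled configuration. Given these configurations, the queries and measurement outcomes have the same conditional law under both instances. By the chain rule, the two laws of the history through query $t$ have relative entropy at most $\frac12\beta^2r_1^2\nu\,\E_0V$.

Apply data processing to the event that the learner has stopped by then with an output within $\eps$ of the first transition point. As $t\to\infty$, its probability tends to at least $1-\delta$ under the first instance and to at most $\delta$ under the second. Therefore
\[
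 \tfrac12\beta^2r_1^2\nu\,\E_0V\ge(1-2\delta)\log\frac{1-\delta}\delta\ge\frac14\log\frac1\delta .\qedhere
\]
\end{proof}

As a first use, take $h_0=(1/2-r)P$ and $h_i=0$. The transition point is $1/2-r$ and the Gibbs state is a product, so $G_L=M$ has variance at most $L^3/4$. With $r_1=3\eps$ we get, on $\Ck$ and on $\Cper$,
\begin{equation}\label{eq:product}
 \E_0V\ge\frac{2\log(1/\delta)}{9(\beta\eps)^2}.
\end{equation}

\subsection{The variance of a dilute set}

Put $\alpha=1/100$. Consider a graph on $n$ vertices, each with fewer than $\Delta$ neighbours. Two vertex sets \emph{touch} if they intersect or are joined by an edge.

\begin{lemma}[Variance bound]\label{lem:variance}
Let $S$ be a random vertex set with law proportional to $w(S)>0$. Assume that $w(\varnothing)=1$, and that $w(S_1\cup S_2)=w(S_1)w(S_2)$ whenever $S_1$ and $S_2$ do not touch. Suppose that certain nonempty sets, called pieces, have weights $z(\sigma)\ge0$, and that every set $S$ has a partition into pieces with $w(S)\le\prod_\sigma z(\sigma)$. If, for every vertex $x$,
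\begin{equation}\label{eq:dilute}
 \sum_{\sigma\ni x}z(\sigma)e^{2\alpha|\sigma|}\le\zeta\le\frac\alpha{2\Delta},
\end{equation}
then $\Var|S|\le n\zeta/\alpha$.
\end{lemma}

\begin{proof}
Let $S'$ be an independent copy of $S$. Given the union $S\cup S'$, the joint weight factorizes over its connected components $\Gamma$. The pairs $(S\cap\Gamma,S'\cap\Gamma)$ are then independent, and each has a law symmetric under exchange. Hence
\[
 \Var|S|=\tfrac12\E\bigl(|S|-|S'|\bigr)^2
 =\tfrac12\E\sum_\Gamma\bigl(|S\cap\Gamma|-|S'\cap\Gamma|\bigr)^2
 \le\tfrac12\E\sum_\Gamma|\Gamma|^2 .
\]
Call $(X,X')$ a \emph{cluster} if $X\cup X'$ is nonempty and connected. The probability that it occurs as $(S\cap\Gamma,S'\cap\Gamma)$ for a component $\Gamma$ is at most $w(X)w(X')$. This follows by deleting the component, which is injective and divides the joint weight by that product. Using $t\le e^{\alpha t}/\alpha$, we obtain
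\begin{equation}\label{eq:clusters}
 \Var|S|\le\frac1{2\alpha}\sum_x\ \sum_{(X,X'):\,x\in X\cup X'}e^{\alpha|X\cup X'|}\,w(X)w(X'),
\end{equation}
where the inner sum is over clusters.

Partition $X$ and $X'$ into pieces as in the hypothesis, and colour each piece according to its replica. The resulting family of coloured pieces is connected under touching and determines the cluster. For a coloured piece $\pi$, define
\[
 Y_k(\pi)=\sum_{\mathcal F}\ \prod_{\pi'\in\mathcal F\setminus\{\pi\}}z(\pi')e^{\alpha|\pi'|},
\]
summing over connected families $\mathcal F\ni\pi$ with at most $k$ members. We claim that $Y_k(\pi)\le e^{\alpha|\pi|}$. This is clear for $k=1$. Removing $\pi$ splits a family into smaller connected families, each with its own member touching $\pi$. By induction,
\[
 Y_k(\pi)\le\prod_{\pi'\text{ touches }\pi}\bigl(1+z(\pi')e^{\alpha|\pi'|}Y_{k-1}(\pi')\bigr)
 \le\exp\bigl(2\Delta|\pi|\zeta\bigr)\le e^{\alpha|\pi|}.
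\]
Here a piece touching $\pi$ has one of two colours and contains one of at most $\Delta|\pi|$ vertices.

The inner sum in \eqref{eq:clusters} is thus at most $\sum_{\pi\ni x}z(\pi)e^{2\alpha|\pi|}\le2\zeta$, with $\pi$ ranging over coloured pieces. This proves the lemma.
\end{proof}

\subsection{The lower bound}

\begin{theorem}[Cost below the resolution scale]\label{thm:lower}
Assume \eqref{eq:hard} and $0<\delta\le1/4$. If $\beta<\infty$, every $(\eps,\delta)$ learner on $\Ck$ with cap $R$ satisfies
\[
 \sup_u\E_uV\ge c\,\frac{e^{\chi\beta}}{(\beta\eps)^2}\log\frac1\delta,
\]
where $c>0$ is absolute and may be taken to be $10^{-6}$ when $\beta\ge64$. If $\beta=\infty$, no such learner exists.
\end{theorem}

\begin{proof}
Use the family \eqref{eq:energy} with $r_1=25\eps/4\le1/8$. By Lemma~\ref{lem:ground}, the two transition points differ by $25\eps/12>2\eps$.

If $\beta=\infty$, then \eqref{eq:hard} gives $r_1R\le25/32$. The two instances return the same state at every allowed query, so no learner can succeed on both. If $\beta<64$, the claim follows from \eqref{eq:product}. From now on let $64\le\beta<\infty$, and fix a field, a size $L\le R$ and $r\in[0,r_1]$.

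Put $p=e^{\beta f}/(1+e^{\beta f})$. Divide all Boltzmann weights by $(1+e^{\beta f})^n$ and sum over the labels $A,B$. The set $S$ of $C$ sites then has weight
\begin{equation}\label{eq:weight}
 w(S)=(pe^{\beta r})^{|S|}\,e^{-\beta T(S)}\;\E\,e^{-\beta U/8}.
\end{equation}
In this expectation each site outside $S$ is independently $B$ with probability $p$ and $A$ otherwise. Join two sites when their $\ell^1$ distance is at most two, so that $\Delta=25$. Sets that do not touch have separate runs, and their demands concern disjoint sets of sites. Hence $w$ is multiplicative as Lemma~\ref{lem:variance} requires.

To bound \eqref{eq:weight}, keep only the demands $s_{x+e_2}=A$. They concern distinct sites. Each contributes the factor $1-p+pe^{-\beta/8}$, or the smaller factor $e^{-\beta/8}$ if its site lies in $S$ or outside the cube. Since
\[
 p\bigl(1-p+pe^{-\beta/8}\bigr)\le\lambda:=\tfrac14+e^{-8}
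\]
for every $p\in[0,1]$, we have $w(S)\le e^{-\beta T(S)}(\lambda e^{\beta r})^{|S|}$ at every field. Take as pieces the segments in direction $e_1$, with
\[
 z(\sigma)=e^{-\beta}(\lambda e^{\beta r})^{|\sigma|},
\]
and partition $S$ into its maximal runs.

By \eqref{eq:chi} and \eqref{eq:hard}, $\beta r\le5/4+(1-\chi)\beta/L$. Also $\lambda e^{5/4+2\alpha}<0.9$. A site lies in at most $\ell$ segments of length $\ell$, and $\ell\le L$. Therefore
\[
 \sum_{\sigma\ni x}z(\sigma)e^{2\alpha|\sigma|}
 \le e^{-\beta}e^{(1-\chi)\beta}\sum_{\ell\ge1}\ell\,(0.9)^\ell
 =90e^{-\chi\beta}.
\]
As $\chi\beta\ge14$, this is less than $\alpha/50$. Lemma~\ref{lem:variance} gives
\[
 \Var(N_C)\le9000\,e^{-\chi\beta}L^3 .
\]
Apply Lemma~\ref{lem:cost} with $G_L=N_C$, and note that $2\cdot9000\cdot(25/4)^2<10^6$.
\end{proof}

The second jump in Lemma~\ref{lem:ground} serves only to fit the construction into three levels. With levels $A,B_1,B_2,C$ and $P=\diag(0,1,1,1)$, drop the term $U/8$ from \eqref{eq:energy}. The order parameter then jumps once, from $0$ to $1$, at $1/2-r$, and $w(S)\le e^{-\beta T(S)}(e^{\beta r}/2)^{|S|}$. With $r_1=3\eps$, the same proof gives the bound $\Omega(e^\beta(\beta\eps)^{-2})$ for $\beta\le1/(6\eps)$ and no cap.

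\section{One Copy per Comparison}\label{sec:one-copy}

The first two subsections apply to $\Ck$, where $q=3$, and to $\Cper$. The interactions need not commute with each other or with $M$.

\subsection{The order parameter of a single copy}

\begin{lemma}[One-sided concentration]\label{lem:agmon}
Let $0<\gamma\le1$, $L\ge192/\gamma$ and $\beta\gamma\ge7\log q$, allowing $\beta=\infty$. Put $X=M$ if $\phi\le\theta_u-\gamma$, and $X=n-M$ if $\phi\ge\theta_u+\gamma$. In either case, a measurement of $X$ on one copy satisfies
\[
 \Pr\Bigl\{X\ge\frac{63}{128}\,n\Bigr\}\le\exp\bigl(-\gamma^{-5/2}\bigr).
\]
\end{lemma}

\begin{proof}
Write $H=H_{u,L}(\phi)=H_{u,L}(\theta_u)+(\theta_u-\phi)M$ and $E_0=\lambda_{\min}(H)$. Apply \eqref{eq:surface} at $\theta_u$, then \eqref{eq:secants}, then \eqref{eq:surface} at $\phi$. In both cases this gives the operator inequality
\[
 H\ge E_0-12L^2+|\phi-\theta_u|\,(X-n/4).
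\]
Since $12L^2\le\gamma n/16$ and $H\ge E_0$, every state obeys
\begin{equation}\label{eq:energy-order}
 \langle X\rangle\le\frac{5n}{16}+\frac{\langle H\rangle-E_0}\gamma .
\end{equation}

Let $\psi$ be a unit eigenvector of $H$ with eigenvalue $E\le E_0+5\gamma n/32$. For $0\le t\le1/2$ put $\psi_t=e^{tX}\psi$. Then $e^{tX}He^{-tX}\psi_t=E\psi_t$. Taking the real part of the inner product with $\psi_t$ yields
\[
 \langle\psi_t,H_t\psi_t\rangle=E\|\psi_t\|^2,
 \qquad
 H_t=\tfrac12\bigl(e^{tX}He^{-tX}+e^{-tX}He^{tX}\bigr).
\]
The field and boundary terms commute with $X$. Each of the at most $4n$ other terms $h$ becomes $\cosh(t\,\mathrm{ad})h$, where $\mathrm{ad}$ is the commutator with the sum of $P$ over the one or two sites of $h$. That sum has spectrum in $[0,2]$, so the map $\mathrm{ad}$ has norm at most $2$. Consequently
\[
 \|H_t-H\|\le4n(\cosh2t-1)\le9nt^2 .
\]
The normalized vector $\psi_t$ thus has energy at most $E+9nt^2$. By \eqref{eq:energy-order},
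\[
 \frac d{dt}\log\|\psi_t\|^2=2\,\frac{\langle\psi_t,X\psi_t\rangle}{\|\psi_t\|^2}
 \le2n\Bigl(\frac{15}{32}+\frac{9t^2}\gamma\Bigr).
\]
Integrating up to $t=\sqrt\gamma/16$ gives $\langle\psi,e^{2tX}\psi\rangle\le\exp(2tn\cdot123/256)$. By Markov's inequality, the event in the lemma has probability at most $\exp(-3\sqrt\gamma\,n/2048)$ in the state $\psi$.

The queried state is a mixture of eigenvectors. Those with eigenvalue above $E_0+5\gamma n/32$ have total weight at most
\[
 q^ne^{-5\beta\gamma n/32}\le q^{-3n/32}\le e^{-n/16},
\]
and weight zero when $\beta=\infty$. Since $n\ge192^3\gamma^{-3}$, the sum of the two bounds is at most $\exp(-\gamma^{-5/2})$.
\end{proof}

\subsection{The learning algorithm}

We use the overlapping interval updates of~\cite[Section~3.1]{CL} with different margins. Early margins are much smaller than the current interval, so each round nearly halves it. They are also larger than the final margin, so the volumes form a geometric series.

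\begin{theorem}[Learning from logarithmically many copies]\label{thm:upper}
Let $\beta\ge14(\log q)/\eps$ and $2\exp(-\eps^{-3/2})\le\delta\le1/4$. There is an $(\eps,\delta)$ learner with cap $\lceil384/\eps\rceil$ that uses $K=\lceil\log_2(1/\eps)\rceil$ copies and $O(\eps^{-3})$ spins. It measures $P$ at $O(\log(K/\delta))$ sites of each copy. Its expected classical time is polynomial in the bit lengths of $\eps$ and $\delta$.
\end{theorem}

\begin{proof}
Choose a dyadic $\gamma_0\in[\eps/2,9\eps/16]$ with $O(K)$ bits, and put
\[
 \gamma_j=(5/4)^j\gamma_0,\qquad L_j=\lceil192/\gamma_j\rceil\qquad(0\le j<K).
\]
Since $\log_2(5/4)<1/3$, every $\gamma_j$ is at most $\eps^{2/3}$. Also $\beta\gamma_j\ge7\log q$. Fix an integer $\ell\ge2^{13}\log(2K/\delta)$ of the same order as this bound.

Start from $I=[1/4,3/4]$ and perform rounds $j=K-1,\dots,0$. In round $j$, request one copy of side $L_j$ at the midpoint $\phi$ of $I$. Measure $P$ at $\ell$ independent uniformly random sites. If at least half of the outcomes equal $1$, replace $I$ by $I\cap(-\infty,\phi+\gamma_j]$. Otherwise replace it by $I\cap[\phi-\gamma_j,\infty)$. After the last round, output the midpoint of $I$.

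If $|\phi-\theta_u|<\gamma_j$, neither update removes $\theta_u$. Otherwise Lemma~\ref{lem:agmon} applies. The projectors $P_x$ commute, so the outcomes have the same law as a sample from a measurement of all sites. Given $X<63n/128$, Hoeffding's inequality~\cite{Hoeffding} bounds the probability of the wrong update by $\exp(-2\ell/128^2)\le\delta/(2K)$. The probability that $\theta_u$ is ever removed is therefore at most
\[
 K\exp(-\eps^{-5/3})+\delta/2\le\exp(-\eps^{-3/2})+\delta/2\le\delta .
\]
Here we used $\eps^{-5/3}\ge2\eps^{-3/2}$ for $\eps\le1/64$.

Round $j$ turns a width $\varpi$ into at most $\varpi/2+\gamma_j$. The final width is at most
\[
 2^{-K-1}+\sum_{j\ge0}2^{-j}\gamma_j\le\frac\eps2+\frac83\gamma_0\le2\eps,
\]
which proves correctness. Finally, $\sum_jL_j^3\le(386/\eps)^3\sum_j(4/5)^{3j}=O(\eps^{-3})$. All fields are dyadic with $O(K)$ bits, and the classical work consists of sampling sites, counting and dyadic arithmetic.
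\end{proof}

\subsection{The number of copies is optimal}

\begin{theorem}[Copy lower bound]\label{thm:copies}
On $\Ck$, if $16/\eps\le\beta\le\infty$ and $R\le e^{\beta/4}$, then $\Ns_\beta(\eps;R)\ge\frac9{10}\log_2(1/\eps)-5$.
\end{theorem}

\begin{proof}
For rational $\vartheta\in[1/4,3/4]$, take the ferromagnet
\[
 h_0=\diag(0,\vartheta,1),\qquad h_i=I-\sum_{s\in\{A,B,C\}}\proj{ss}.
\]
Its energy density is $\min\{0,\vartheta-\phi\}$, so it lies in $\Ck$ with transition point $\vartheta$.

Measure energies from the lower of the constant configurations $A$ and $B$. Any configuration then has energy at least $N_C/4$ plus its number of disagreeing edges. Constant $C$ has probability at most $e^{-\beta/4}$. Counting disagreements on a spanning tree, as in~\cite[Lemma~5.2]{CL}, the nonconstant configurations have total probability at most
\[
 3\bigl[(1+2e^{-\beta})^{n-1}-1\bigr]\le12ne^{-\beta}\le12e^{-\beta/4}.
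\]
Each answer can therefore be generated by sampling a configuration that is constant $A$ or constant $B$, except with probability $\xi=13e^{-\beta/4}$. For $\beta=\infty$ this holds with $\xi=0$.

Use the $k=\lceil1/(6\eps)\rceil$ instances $\vartheta_j=1/4+3\eps j$ with $0\le j<k$. Their success intervals $I_j$ are disjoint. Fix a learner and $t\ge0$. For a word $y\in\{A,B\}^t$, answer its $i$th query with the constant configuration $y_i$. Let $Q_y(I_j)$ be the probability that it then stops within $t$ queries with an output in $I_j$. This quantity does not depend on the instance.

Under $\vartheta_j$, consider the successful runs with $N\le t$ that receive only constant $A$ or $B$ configurations. Each answer has conditional probability at most one, so these runs have total probability at most $\sum_yQ_y(I_j)$. Hence
\[
 \tfrac9{10}-\Pr\nolimits_j\{N>t\}-t\xi\le\sum_yQ_y(I_j).
\]
The sum of the right side over $j$ is at most $2^t$. Average over $j$ and sum over $0\le t<t_0=\lfloor\log_2k\rfloor$ to get
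\[
 \frac1k\sum_j\E_jN\ge\tfrac9{10}t_0-t_0^2\xi-1 .
\]
Now $\log_2(1/\eps)-3.6\le t_0\le\log_2(1/\eps)$ and $\xi\le13e^{-4/\eps}$. Thus $t_0^2\xi\le1/2$, and the theorem follows.
\end{proof}

\section{Periodic Boundaries}\label{sec:periodic}

On a torus, the hidden phase must pay a surface-order energy without the help of a boundary. This has to hold at every side length, because the learner chooses it.

\begin{theorem}[Thresholds on tori]\label{thm:periodic}
There are absolute constants $q_0$ and $\eta,c>0$ such that the following holds on $\Cper$ for all $q\ge q_0$.
\begin{enumerate}
\item Suppose that $\eps\le1/(3\beta)+\eta/(6R)$. If $\beta<\infty$, then $\Vs_\beta(\eps;R)\ge c\,e^{\beta/2}(\beta\eps)^{-2}$. If $\beta=\infty$, no learner with cap $R$ exists.
\item If $\beta\ge14(\log q)/\eps$ and $R\ge\lceil384/\eps\rceil$, then $\Ns_\beta(\eps;R)\le\lceil\log_2(1/\eps)\rceil$ and $\Vs_\beta(\eps;R)=\Theta(\eps^{-3})$.
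\end{enumerate}
\end{theorem}

\subsection{A tile set with linearly many defects on every torus}

Let $\omega=(2+\ii)/(2-\ii)$, which has modulus one. The Gaussian primes $2+\ii$ and $2-\ii$ are coprime, so $\omega$ is not a root of unity. We use the following consequence of Baker's theorem~\cite[Theorem~3.1]{Baker}, applied to integer combinations of $\log\omega$ and $\log(-1)$. There is a constant $\mu\ge1$ such that
\begin{equation}\label{eq:baker}
 |\omega^t-1|\ge(t+1)^{-\mu}\qquad\text{for all integers }t\ge1 .
\end{equation}

A \emph{tile} is a tuple $(\tau,a,b,s,t)$, where $\tau\in\{\pm1,\pm\ii\}$ and $a,b,s,t\in\Z[\ii]$ have modulus at most $7$, such that
\begin{equation}\label{eq:tile}
 (2+\ii)a+s=(2-\ii)b+t,\qquad\operatorname{Re}(\bar\tau a)\ge1 .
\end{equation}
Let $\mathcal T$ be the finite set of tiles. Horizontal neighbours \emph{match} if they have the same $\tau$ and the left entry $t$ equals the right entry $s$. Vertical neighbours match if the lower entry $b$ equals the upper entry $a$. A site may also be \emph{blank}. A \emph{defect} is an edge between a tile and a blank, or between two tiles that do not match.

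\begin{lemma}[Defects on a torus]\label{lem:tiles}
The set $\mathcal T$ tiles $\Z^2$ without defects. There is $\eta\in(0,1)$ such that, for every $L\ge2$, every labelling of $(\Z/L)^2$ with tile set $S$ and blanks elsewhere has $D\ge\eta|S|/L$ defects.
\end{lemma}

\begin{proof}
\emph{Tiling the plane.} We follow Kari's use of Beatty sequences~\cite{Kari96}. Put $y_j=2\omega^j$, and take floors of real and imaginary parts separately. Define
\[
 a(x,j)=\lfloor xy_j\rfloor-\lfloor(x-1)y_j\rfloor,
 \qquad
 t(x,j)=(2+\ii)\lfloor xy_j\rfloor-(2-\ii)\lfloor xy_{j+1}\rfloor,
\]
and set $b(x,j)=a(x,j+1)$ and $s(x,j)=t(x-1,j)$. The identity in \eqref{eq:tile} holds. Since $(2+\ii)y_j=(2-\ii)y_{j+1}$, we have $|t|\le2\sqrt{10}<7$. Each component of $a(x,j)$ is within less than one of the same component of $y_j$, so $|a|<7$. In row $j$ choose $\tau$ with $\operatorname{Re}(\bar\tau y_j)\ge\sqrt2$. The integer $\operatorname{Re}(\bar\tau a)$ is then positive. All edges match by construction.

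\emph{Row sums.} Now fix a labelling of the torus, and give blanks the entries $a=b=s=t=0$. Let $\Sigma_j\in\Z[\ii]$ be the sum of $a$ over row $j$, so that $|\Sigma_j|\le7L$. Let $d_j$ count the defects within row $j$ and between rows $j$ and $j+1$. Extend both sequences periodically to $j\in\Z$.

Sum the identity in \eqref{eq:tile} over row $j$. The entries $s,t$ cancel across each horizontal edge that is not a defect, and $b$ equals the entry $a$ above it across each such vertical edge. Hence $\rho_j=(2-\ii)\Sigma_{j+1}-(2+\ii)\Sigma_j$ satisfies
\begin{equation}\label{eq:rows}
 |\rho_j|\le14\sqrt5\,d_j,\qquad\text{that is,}\qquad|\Sigma_{j+1}-\omega\Sigma_j|\le14d_j .
\end{equation}

If every row meeting $S$ has a horizontal defect, then $|S|\le LD$ and we are done. Otherwise some row consists of tiles with a common $\tau$, and its sum has modulus at least $L$. In this case we prove $D\ge\eta L$, which suffices because $|S|\le L^2$.

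If $D=0$, that row would satisfy $\Sigma_j=\omega^L\Sigma_j\ne0$, which is impossible. So $D\ge1$. It is therefore enough to treat all sufficiently large $L$, since $\eta$ can be decreased afterwards. Fix $\eta\le1/28$ so small that
\begin{equation}\label{eq:eta}
 g:=180\eta\log\frac1\eta+2\log\frac{1+\eta}{1-\eta}\le\frac{\log2}{2(\mu+2)},
\end{equation}
and suppose that $D<\eta L$. By \eqref{eq:rows}, $|\Sigma_j|\ge L-14D\ge L/2$ for every $j$.

Put $k=\lceil\log_2L\rceil$ and $m=\lfloor L^{1/(\mu+2)}\rfloor$. For large $L$ we have $3\le k\le m$ and $5^{k/2}>14L$. By averaging, some $2m$ consecutive values of $d_j$ have sum less than $2\eta m$. Number them $d_0,\dots,d_{2m-1}$.

\emph{The sums $\Sigma_0,\dots,\Sigma_{m-1}$ are distinct.} For $0\le j<j'<m$, \eqref{eq:rows} gives
\[
 |\Sigma_{j'}-\omega^{j'-j}\Sigma_j|\le28\eta m\le m .
\]
If $\Sigma_{j'}=\Sigma_j$, then \eqref{eq:baker} implies $m^{-\mu}L/2\le m$. This contradicts $m^{\mu+2}\le L$ and $m\ge3$.

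\emph{Each sum is determined by $k$ residuals.} Suppose that $\rho_{j+l}=\rho_{j'+l}$ for $0\le l<k$. Then
\[
 (2-\ii)^k(\Sigma_{j+k}-\Sigma_{j'+k})=(2+\ii)^k(\Sigma_j-\Sigma_{j'}).
\]
By coprimality, $(2-\ii)^k$ divides $\Sigma_j-\Sigma_{j'}$. This difference has modulus at most $14L<5^{k/2}$, so it vanishes. The $m$ vectors $(\rho_j,\dots,\rho_{j+k-1})\in\Z^{2k}$ with $0\le j<m$ are therefore distinct.

\emph{Counting.} The sums $d_j+\dots+d_{j+k-1}$ for $0\le j<m$ have average at most $2\eta k$. At least $m/2$ of them are at most $4\eta k$. By \eqref{eq:rows}, the corresponding vectors have $\ell^1$ norm at most $56\sqrt{10}\,\eta k\le180\eta k$. The number of such vectors in $\Z^{2k}$ is at most
\[
 \eta^{-180\eta k}\sum_{y\in\Z^{2k}}\eta^{\|y\|_1}=e^{gk}\le(2L)^{1/(2(\mu+2))},
\]
by \eqref{eq:eta}. For large $L$ this is less than $m/2$, a contradiction.
\end{proof}

\subsection{The estimation bounds}

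\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $q_0=1+129|\mathcal T|$. For $q\ge q_0$, use the level $A$, one level for each tile, and $Q\ge128|\mathcal T|$ further levels $B_1,\dots,B_Q$. Regard $A$ and the $B_j$ as blanks. Let $h_1$ and $h_2$ be the diagonal projectors onto horizontal and vertical defects, and let $h_3=0$. Let $h_0$ equal $0$ on $A$, $1/2$ on each $B_j$, and $1/2-r$ on each tile.

With $S$ the set of sites carrying tiles and $f=\phi-1/2$, the energy is
\[
 -fM-r|S|+D\ge n\min\{0,-f-r\}.
\]
Constant $A$ attains the value $0$. Placing a square of the planar tiling in each plane attains $-n(f+r)+O(L^2)$. Thus, for rational $0\le r\le1/4$, the instance lies in $\Cper$ and has transition point $1/2-r$.

Take $r_1=3\eps$ and $0\le r\le r_1$. The hypothesis of part~1 gives $r\le1/\beta+\eta/(2L)$ for all $L\le R$. If $\beta=\infty$, Lemma~\ref{lem:tiles}, applied in each plane, shows that replacing all tiles by $B_1$ lowers the energy whenever $S\ne\varnothing$. The ground states then do not depend on $r$, and no learner exists. For $\beta<64$ use \eqref{eq:product}.

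Let $64\le\beta<\infty$. Summing over the blank labels, the set $S$ has weight
\[
 w(S)=\Bigl(\frac{e^{\beta(f+r)}}{1+Qe^{\beta f}}\Bigr)^{|S|}\sum_{\mathcal T\text{-labellings of }S}e^{-\beta D}.
\]
This weight is multiplicative for the graph of edges in directions $e_1$ and $e_2$, where $\Delta=5$. Take the connected sets as pieces. By Lemma~\ref{lem:tiles} and integrality, every labelling of a piece $\sigma$ has
\[
 D\ge\max\{1,\eta|\sigma|/L\}\ge\tfrac12+\eta|\sigma|/(2L).
\]
Hence $w(\sigma)\le z(\sigma):=e^{-\beta/2}(e/128)^{|\sigma|}$. A connected set of size $\ell$ is traced by a walk of length $2(\ell-1)$ from any of its sites, so at most $16^\ell$ such sets contain a given site. It follows that
\[
 \sum_{\sigma\ni x}z(\sigma)e^{2\alpha|\sigma|}\le e^{-\beta/2}\sum_{\ell\ge1}\bigl(e^{1+2\alpha}/8\bigr)^\ell\le e^{-\beta/2}\le\alpha/10 .
\]
Lemma~\ref{lem:variance} gives $\Var|S|\le100e^{-\beta/2}L^3$. Lemma~\ref{lem:cost} now proves part~1, for every error probability $\delta\le1/4$.

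The upper bounds in part~2 are Theorem~\ref{thm:upper}. For the lower bound, truncate a learner of cost $v$ as in the proof of Theorem~\ref{thm:main} and apply part~1 with $\delta=1/5$. Either $\eps>\eta/(6(10v)^{1/3})$, or $\beta<\infty$ and $v=\Omega(e^{\beta/2}(\beta\eps)^{-2})$. Since $\beta\ge1/\eps$, both give $v=\Omega(\eps^{-3})$.
\end{proof}

\section{Discussion}

Finite size and positive temperature perturb the free energy per site by $O(1/L)$ and $O(1/\beta)$. Theorem~\ref{thm:main} shows that each of these errors is a real limit on what can be learned cheaply. Above the scale $1/R+1/\beta$, one copy yields one reliable bit of the transition point. Below it, the transition can be set by a phase that appears only through exponentially rare excitations. The cost then has the same form as that of reconstructing the whole interaction from cubes of side two.

Three questions remain. The change from exponential to polynomial cost occurs for $\beta\eps$ between $1/5$ and $16$, and we do not know whether it has a sharp location. The constants in the exponent of $e^{\Theta(\beta)}$ do not match. Finally, the periodic lower bound uses a large local dimension, and the periodic problem with three levels is open.

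\end{document}
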